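\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{notat}{Notations}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rat}{Rat}
\newcommand{\GSpec}{G\text{-}\!\Spec}
\newcommand{\NSpec}{N\text{-}\!\Spec}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\byG}{\!:\!G}
\newcommand{\byN}{\!:\!N}
\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}

\title[Locally closed primes and their cores]
{Locally closed primes and their cores under algebraic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a rational action of an affine algebraic group $G$ on an
associative algebra $R$. A theorem of Lorenz, extending work of
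M{\oe}glin \& Rentschler and Vonessen, states that a rational ideal
$P$ is locally closed in $\Spec R$ exactly when its core
$\bigcap_{g \in G} g.P$ is locally closed in the space of $G$-prime
ideals. We give a short, self-contained proof of this theorem in full
generality. The proof rests on two elementary facts about rings that
are generated over a subring by central elements, both applied to the
algebra of regular functions $G \to R/P$. It needs neither the
description of the $G$-strata nor any information on stabilizers or on
subfields of $\kk(G)$. The same argument shows that every locally
closed prime, rational or not, has a locally closed core.
\end{abstract}

\maketitle


\section*{Introduction}

\subsection{}
This note concerns the topology of the prime spectrum of an algebra
that is acted on by an algebraic group. Let $\kk$ be an algebraically
closed field of any characteristic and let $G$ be an affine algebraic
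$\kk$-group acting rationally, by algebra automorphisms, on an
associative $\kk$-algebra $R$. We do not assume that $G$ is connected,
and $R$ is not subject to any finiteness condition.

The \emph{core} of an ideal $J$ of $R$ is
$J\byG = \bigcap_{g \in G} g.J$. A $G$-stable ideal $I \neq R$ is
\emph{$G$-prime} if the product of two nonzero $G$-stable ideals of
$R/I$ is never zero. The $G$-primes form a set $\GSpec R$, and taking
cores gives a surjection
\[
\gamma \colon \Spec R \longrightarrow \GSpec R\,, \qquad
P \mapsto P\byG \ .
\]
Here $\Spec R$ carries the Jacobson-Zariski topology and $\GSpec R$
the quotient topology. A prime $P$ is \emph{rational} if the extended
centroid $\cC(R/P)$ is just $\kk$; these primes form the subspace
$\Rat R \subseteq \Spec R$.

\subsection{}
Our purpose is to give a simple proof of the following result of
Lorenz \cite[Theorem~1]{mL09}. Under finiteness hypotheses on $R$, it
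goes back to M{\oe}glin and Rentschler
\cite[Th\'eor\`eme~3.8]{cMrR81}, \cite[Th\'eor\`eme~3]{cMrRxx} and to
Vonessen \cite[Theorem~2.6]{nVE98}.

\begin{thm} \label{T:main}
For $P \in \Rat R$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $P$ is a locally closed point of $\Spec R$;
\item[(b)] $P\byG$ is a locally closed point of $\GSpec R$.
\end{enumerate}
\end{thm}

The theorem is a tool for verifying the Dixmier-M{\oe}glin
equivalence; see the Introduction of \cite{mL09}. It also yields a
noncommutative form of the fact that orbits in a $G$-variety are
locally closed \cite[Corollary~2]{mL09}.

\begin{cor} \label{C:orbit}
Let $P \in \Rat R$ be locally closed in $\Spec R$. Then $G.P$ is a
locally closed subset of $\Rat R$.
\end{cor}

\begin{proof}
Two rational ideals have the same core if and only if they lie in the
same $G$-orbit \cite[Theorem~1]{mL08}. So $G.P$ is the preimage of the
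locally closed point $P\byG$ under the continuous map
$\gamma|_{\Rat R}$.
\end{proof}

\subsection{}
The proof of Theorem~\ref{T:main} in \cite{mL09} is the only one in
this generality that we know of. Both of its implications depend on a
description of the fibres of $\gamma$, the $G$-strata, by means of
commutative spectra \cite[Theorem~9]{mL09}. That description has since
been made explicit for tori \cite{mL14} and extended to certain Hopf
algebra actions \cite{LNY20}. The implication (a)~$\Rightarrow$~(b)
requires, in addition,
\begin{itemize}
\item a correspondence between the semiprime ideals of $R$ that are
stable under the stabilizer $G_P$ and the $G$-stable semiprime ideals
of $R \otimes \kk(G_P \backslash G)$ \cite[Theorem~6.6]{nVE98};
\item a finiteness theorem for $G$-stable subfields of $\kk(G)$
\cite[Proposition~4.5]{nVE98};
\item a descent lemma for finite centralizing extensions
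\cite[Lemma~8.6]{nVE98};
\item an equivariant lying over theorem for the central closure
$R\,\cC(R)$, proved by way of generic flatness
\cite[Lemma~7 and Proposition~8]{mL09}.
\end{itemize}
None of these results is used below, and neither is the description of
the strata, which we do not reprove. Apart from the basic properties
of algebraic groups and the definition of the extended centroid, our
proof of Theorem~\ref{T:main} quotes only Dickson's lemma on subsets
of $\NN^n$.

\subsection{}
The idea is to replace the central closure by a ring that is visibly
finitely generated over $R$. After a reduction to the case where $G$
is connected and $P\byG = 0$, the algebra $R$ embeds into
\[
S = (R/P) \otimes \kk[G] \ ,
\]
and $S$ is generated over $R$ by finitely many central elements, namely
algebra generators of $\kk[G]$. For any extension of this kind, an
induction on monomials shows that all primes of $R$ outside a proper
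closed set lift to $S$ (Proposition~\ref{P:lying}). A shortest-element
argument in $S$ shows that, for rational $P$, every ideal
$J \supsetneqq P$ has a nonzero core (Proposition~\ref{P:core}).
Theorem~\ref{T:main} follows from these two facts in a few lines.

By adjoining one more central element to $S$, we can remove the
rationality hypothesis from the harder implication. We know of no
earlier reference for this.

\begin{thm} \label{T:all}
If $P$ is any locally closed point of $\Spec R$, then $P\byG$ is
locally closed in $\GSpec R$.
\end{thm}

\subsection{}
Several of the ingredients are borrowed. The facts in
Section~\ref{S:top} come from \cite{mL08} and \cite{mL09}, and the two
lemmas in Section~\ref{S:rings} are Martindale's \cite{wM69} in
substance; we include their proofs. The embedding $R \to S$ is a
regular version of the map into $(R/P) \otimes \kk(G)$ that is used in
\cite{mL09}. Proposition~\ref{P:core} is a known statement with a new
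proof. The way in which a lying over result finishes the proof of
(a)~$\Rightarrow$~(b) is modeled on \cite[4.2.3]{mL09}, and thus
ultimately on \cite{cMrR81} and \cite{nVE98}.

For commutative rings, Proposition~\ref{P:lying} is the main step in
Chevalley's constructibility theorem. Our proof adapts the standard
Gr\"obner basis approach to generic freeness; see
\cite[Chapter~10]{gK11} or \cite{iB18}. For lying over in module-finite
centralizing extensions, see Robson and Small \cite{RS81}. What we
contribute is the observation that such an elementary lifting result,
applied directly to $R \to S$, suffices for Theorem~\ref{T:main}.

\begin{notat}
Rings have a $1$, which is shared by their subrings, and ideals are
two-sided. An empty intersection of ideals is the whole ring. We write
$\otimes = \otimes_\kk$ and $\NN = \{0,1,2,\dots\}$.

For a $\kk$-vector space $V$, the elements $s = \sum_i v_i \otimes f_i$
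of $V \otimes \kk[G]$ are viewed as functions
$g \mapsto \sum_i f_i(g)v_i$ and are called the \emph{regular
functions} $G \to V$. If $W \subseteq V$ is a subspace, then
\begin{equation} \label{E:closed}
\text{$s^{-1}(W)$ is closed in $G$, and $s^{-1}(W) = G$ if and only if
$s \in W \otimes \kk[G]$,}
\end{equation}
as one sees by extending a basis of $W$ to a basis of $V$. Rationality
of the action on $R$ means that $g \mapsto g.r$ is a regular function
for each $r \in R$. In particular, each orbit $G.r$ spans a
finite-dimensional space.
\end{notat}


\section{Topological preliminaries} \label{S:top}

\subsection{}
We begin with two standard facts
\cite[Propositions~8 and 19(a)]{mL08}.

\begin{lem} \label{L:Gprime}
The $G$-primes of $R$ are exactly the cores of the primes of $R$. If
$G$ is connected, then all $G$-primes are prime.
\end{lem}

\begin{proof}
The core of a prime is clearly $G$-prime. Conversely, let $I$ be
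$G$-prime. Since orbits span finite-dimensional spaces, taking cores
commutes with unions of chains of ideals. Hence Zorn's Lemma provides
an ideal $Q$ that is maximal subject to $Q\byG = I$. If $B_1$ and $B_2$
are ideals properly containing $Q$, then the $G$-stable ideal
$(B_1\byG)(B_2\byG)$ is not contained in $I$, and hence not in $Q$.
Thus $Q$ is prime.

Now let $G$ be connected, hence irreducible, and let
$aRb \subseteq Q\byG$ with $Q$ prime. Then $G$ is the union of the
closed sets $\{ g \mid g.a \in Q \}$ and $\{ g \mid g.b \in Q \}$. One
of them equals $G$; so $a$ or $b$ belongs to $Q\byG$.
\end{proof}

The $G$-stable closed subsets of $\Spec R$ are the sets
$\{ Q \mid Q \supseteq E \}$ with $E$ a $G$-stable ideal, and
$Q \supseteq E$ is equivalent to $Q\byG \supseteq E$. Therefore, the
closed subsets of $\GSpec R$ are the sets $\{ I \mid I \supseteq E \}$
with $E$ a $G$-stable ideal. It follows that, for $I \in \GSpec R$,
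\begin{equation} \label{E:lc}
\text{$I$ is locally closed} \iff
I \neq \bigcap \, \{ I' \in \GSpec R \mid I' \supsetneqq I \} \ .
\end{equation}
The case of the trivial group gives the corresponding criterion for
$\Spec R$.

\subsection{}
The next lemma, a case of \cite[Lemma~3]{mL09}, will allow us to assume
that $G$ is connected.

\begin{lem} \label{L:connected}
Let $N$ be the identity component of $G$ and let $P \in \Spec R$. Then
$P\byG$ is locally closed in $\GSpec R$ precisely when $P\byN$ is
locally closed in $\NSpec R$.
\end{lem}

\begin{proof}
The subgroup $N$ is normal, of finite index $m$, say. So an $N$-stable
ideal $B$ has only finitely many translates $g.B$, all of them
$N$-stable, and a prime containing $B\byG$ contains one of these
translates. For such $B$, we have
\begin{equation} \label{E:strict}
B \supsetneqq P\byN \quad \Longrightarrow \quad
B\byG \supsetneqq P\byG \ .
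\end{equation}
Indeed, if $B\byG = P\byG$, then $g.B \subseteq P$ for some $g$. Thus
$g.B \subseteq P\byN \subsetneqq B$, which is incompatible with
$g^m.B = B$.

Let $E$ be the intersection of the $G$-primes that properly contain
$P\byG$, and let $F$ be the intersection of the $N$-primes that properly
contain $P\byN$. We use the criterion \eqref{E:lc}.

Suppose that $E \neq P\byG$. Then $E \nsubseteq P$, because $E$ is
$G$-stable. If $Q$ is a prime with $Q\byN \supsetneqq P\byN$, then
\eqref{E:strict} gives $Q\byN \supseteq Q\byG \supseteq E$. Hence
$F \supseteq E$, and so $F \neq P\byN$.

Conversely, suppose that $F \neq P\byN$. Let $Q$ be a prime with
$Q\byG \supsetneqq P\byG$. After replacing $Q$ by a translate, we have
$Q \supseteq P\byN$, that is, $Q\byN \supseteq P\byN$. This inclusion
is proper, since $Q\byG \neq P\byG$. Thus $Q \supseteq F$ and
$Q\byG \supseteq F\byG$. Together with \eqref{E:strict}, this shows
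that $E \supseteq F\byG \supsetneqq P\byG$.
\end{proof}


\section{Central extensions of rings} \label{S:rings}

\subsection{}
The extended centroid $\cC(U)$ of a prime ring $U$ is the center of
the Amitsur-Martindale ring of quotients of $U$, an overring of $U$. By
construction, every $(U,U)$-bimodule map from a nonzero ideal of $U$
to $U$ is multiplication by an element of $\cC(U)$; see
\cite[1.1, 1.2]{mL08}. We need nothing more about $\cC(U)$ than the
following consequence \cite[Theorem~1]{wM69}.

\begin{lem} \label{L:martindale}
Let $U$ be a prime ring and let $a,b \in U$ satisfy $a \neq 0$ and
$axb = bxa$ for all $x \in U$. Then $b = za$ for some $z \in \cC(U)$.
\end{lem}

\begin{proof}
If $\sum_i x_i a y_i = 0$, then
$(\sum_i x_i b y_i)xa = (\sum_i x_i a y_i)xb = 0$ for all $x \in U$,
and so $\sum_i x_i b y_i = 0$. Hence there is a bimodule map
$UaU \to U$ sending $a$ to $b$.
\end{proof}

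\subsection{}
A ring $S$ will be called a \emph{central extension} of its subring
$U$ if $S$ is generated by $U$ and central elements of $S$. In this
case, $IS = SI$ is an ideal of $S$ for each ideal $I$ of $U$.
Consequently, primes of $S$ contract to primes of $U$. The following
argument is Martindale's; compare \cite[Lemma~3(a)]{mL08}.

\begin{lem} \label{L:shortest}
Let $S$ be a central extension of $U$ and let $B$ be a nonzero ideal
of $S$. Then there are nonzero elements $u \in U$ and $s \in B$ such
that $sxu = uxs$ for all $x \in S$.
\end{lem}

\begin{proof}
Choose $0 \neq s = \sum_{i=1}^n u_i z_i \in B$, with $u_i \in U$ and
$z_i$ central in $S$, so that $n$ is as small as possible. Then
$u = u_1$ is nonzero. For $x \in U$, the element
\[
sxu - uxs = \sum_{i=2}^n (u_i x u - u x u_i) z_i
\]
of $B$ vanishes by minimality of $n$. The identity extends to all
$x \in S$, because $S$ is a central extension of $U$.
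\end{proof}

\subsection{}
We now come to the lying over result.

\begin{prop} \label{P:lying}
Let $U$ be a prime ring and let $S$ be an overring that is generated by
$U$ and finitely many central elements $a_1,\dots,a_n$ of $S$. Then $U$
has a nonzero ideal $D$ such that every $I \in \Spec U$ with
$I \nsupseteq D$ has the form $I = Q \cap U$ for some $Q \in \Spec S$.
\end{prop}

\begin{proof}
Order $\NN^n$ lexicographically. This is a well-ordering that has least
element $0$ and is compatible with addition. For $\alpha \in \NN^n$, put
$a^\alpha = a_1^{\alpha_1} \cdots a_n^{\alpha_n}$ and
\[
L_\alpha = \Big\{ u \in U \ \Big| \
u a^\alpha \in \sum_{\beta < \alpha} U a^\beta \Big\} \ .
\]
Each $L_\alpha$ is an ideal of $U$, and
$L_\alpha \subseteq L_{\alpha + \delta}$ for all $\delta \in \NN^n$.
Dickson's lemma \cite[Chapter~2, \S4]{CLO} states that every subset
$X \subseteq \NN^n$ has a finite subset $X_0$ with
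$X \subseteq X_0 + \NN^n$. Take $X = \{ \alpha \mid L_\alpha \neq 0 \}$
and put $D = \bigcap_{\alpha \in X_0} L_\alpha$. Then $D \neq 0$, since
$U$ is prime, and
\begin{equation} \label{E:D}
L_\alpha \neq 0 \quad \Longrightarrow \quad L_\alpha \supseteq D \ .
\end{equation}

Let $I$ be a prime of $U$ with $I \nsupseteq D$. We claim that
$IS \cap U = I$. If not, then some $u \in U \setminus I$ is a finite sum
\[
u = \sum_{\beta \le \alpha} u_\beta a^\beta
\qquad \text{with } u_\beta \in I \text{ and } u_\alpha \neq 0 \ .
\]
Among all such $u$ and all such sums, choose one with $\alpha$ minimal.
Since $u \notin I$, we have $\alpha > 0$, and so the equation shows that
$u_\alpha \in L_\alpha$. Therefore $D \subseteq L_\alpha$ by
\eqref{E:D}. As $I$ is prime, there is a $d \in D$ with $ud \notin I$.
But
\[
ud = u_\alpha (d a^\alpha) + \sum_{\beta < \alpha} u_\beta d\, a^\beta
\ \in \ \sum_{\beta < \alpha} I a^\beta \ ,
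\]
contrary to the minimality of $\alpha$. This proves the claim.

By Zorn's Lemma, we may now enlarge $IS$ to an ideal $Q$ of $S$ that is
maximal subject to $Q \cap U = I$. If $B_1$ and $B_2$ are ideals of $S$
properly containing $Q$, then $(B_1 \cap U)(B_2 \cap U) \nsubseteq I$,
whence $B_1B_2 \nsubseteq Q$. So $Q$ is prime.
\end{proof}


\section{The orbit map} \label{S:orbit}

\subsection{} \label{SS:mu}
In this section, $G$ is connected and $P$ is a prime of $R$ with
$P\byG = 0$. Thus $R$ is a prime ring by Lemma~\ref{L:Gprime}. Images
in $\bar{R} = R/P$ will be indicated by a bar. Let
\[
S = \bar{R} \otimes \kk[G]
\]
be the algebra of regular functions $G \to \bar{R}$. It is a central
extension of $\bar{R}$, the subalgebra of constant functions. Consider
the algebra map
\[
\mu \colon R \longrightarrow S\,, \qquad \mu(r)(g) = \bar{g.r} \ .
\]
If $\bar{R} = \kk$, then $\mu$ is the comorphism of the orbit map
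$g \mapsto g^{-1}.P$. By \eqref{E:closed}, every ideal $J \supseteq P$
of $R$ satisfies
\begin{equation} \label{E:core}
\mu^{-1}\big( \bar{J} \otimes \kk[G] \big) = J\byG \ .
\end{equation}
The case $J = P$ shows that $\mu$ is injective. So $\mu(R)$ is a prime
subring of $S$, isomorphic to $R$.

\begin{lem} \label{L:mu}
If $I$ is a $G$-stable ideal of $R$, then
$\bar{I} \subseteq \mu(I)\,\kk[G]$. Moreover, $S$ is generated by
$\mu(R)$ and finitely many central elements.
\end{lem}

\begin{proof}
For $r \in I$, the function $g \mapsto g^{-1}.r$ is regular and has
values in $I$. So $g^{-1}.r = \sum_i f_i(g) r_i$ with $r_i \in I$ and
$f_i \in \kk[G]$. Applying $g$ and reducing modulo $P$, we obtain
$\bar{r} = \sum_i \mu(r_i) f_i$. This proves the first assertion. With
$I = R$, it gives $S = \mu(R)\,\kk[G]$, and $\kk[G]$ is a finitely
generated central subalgebra of $S$.
\end{proof}

\subsection{}
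The next proposition is the only place in the proof of
Theorem~\ref{T:main} where rationality of $P$ is used. It is the
connected case of \cite[Proposition~10]{mL09}, which extends
\cite[Theorem~2.3]{nVE98} and was obtained in \cite{mL09} from the
description of the strata.

\begin{prop} \label{P:core}
In the setting of \S\ref{SS:mu}, assume that $P$ is rational. Then
$J\byG \neq 0$ for every ideal $J \supsetneqq P$ of $R$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{L:shortest} to the central extension
$\mu(R) \subseteq S$ and the ideal $\bar{J} \otimes \kk[G]$. We obtain
nonzero elements $r \in R$ and $s \in \bar{J} \otimes \kk[G]$ such that
$s\,x\,\mu(r) = \mu(r)\,x\,s$ for all $x \in S$. Taking $x$ to be
constant and evaluating at $g \in G$ gives
\[
s(g)\, x \ \bar{g.r} = \bar{g.r} \ x \, s(g) \qquad (x \in \bar{R}) \ .
\]
Since $\cC(\bar{R}) = \kk$, Lemma~\ref{L:martindale} shows that
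$\bar{g.r} \in \kk\, s(g) \subseteq \bar{J}$ whenever $s(g) \neq 0$.
Thus $G$ is the union of the closed sets $\{ g \mid s(g) = 0 \}$ and
$\{ g \mid g.r \in J \}$. The first set is proper and $G$ is
irreducible; so the second set is all of $G$. In other words,
$r \in J\byG$.
\end{proof}


\section{Proof of Theorem~\ref{T:main}} \label{S:proof}

\subsection{Reductions} \label{SS:red}
By Lemma~\ref{L:connected}, we may assume that $G$ is connected.
Passing to $R/(P\byG)$ changes neither $R/P$ nor, in view of
\eqref{E:lc}, the conditions (a) and (b). So we may also assume that
$P\byG = 0$, and the notation of \S\ref{SS:mu} applies. Put
\[
J = \bigcap \, \{ P' \in \Spec R \mid P' \supsetneqq P \}
\qquad \text{and} \qquad
E = \bigcap \, \{ I \in \GSpec R \mid I \neq 0 \} \ .
\]
Condition (a) says that $J \neq P$, and (b) says that $E \neq 0$.

\subsection{Proof of (b) $\Rightarrow$ (a)}
The nonzero $G$-stable ideal $E$ is not contained in $P$. By
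Proposition~\ref{P:core}, every prime $P' \supsetneqq P$ has a nonzero
core, and so $P' \supseteq P'\byG \supseteq E$. Hence $J \supseteq E$
and $J \neq P$.

\subsection{Proof of (a) $\Rightarrow$ (b)} \label{SS:hard}
By Lemma~\ref{L:mu} and Proposition~\ref{P:lying}, there is a nonzero
ideal $D$ of $R$ such that every prime of $R$ not containing $D$ has
the form $\mu^{-1}(Q)$ with $Q \in \Spec S$.

Let $I$ be a nonzero $G$-prime with $I \nsupseteq D$. By
Lemma~\ref{L:Gprime}, $I$ is prime; so $I = \mu^{-1}(Q)$ for some
$Q \in \Spec S$. The contraction $Q \cap \bar{R}$ is a prime of
$\bar{R}$, and it contains $\bar{I}$ by Lemma~\ref{L:mu}. Furthermore,
$\bar{I} \neq 0$, because $P\byG = 0$. Since all nonzero primes of
$\bar{R}$ contain $\bar{J}$, it follows that
\begin{equation} \label{E:QJ}
Q \supseteq \bar{J} \otimes \kk[G] \ .
\end{equation}
Now \eqref{E:core} gives $I \supseteq J\byG$.

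Thus, every nonzero $G$-prime contains $D$ or $J\byG$, and so
$E \supseteq D \cap (J\byG)$. Since $J \neq P$, we have $J\byG \neq 0$
by Proposition~\ref{P:core}. As $R$ is prime, we conclude that
$E \neq 0$. Theorem~\ref{T:main} is proved. \qed


\section{Arbitrary prime ideals} \label{S:all}

\subsection{Proof of Theorem~\ref{T:all}}
The reductions in \S\ref{SS:red} did not use rationality of $P$. We
keep the notation introduced there and assume that $J \neq P$.

The ring $S$ is prime. For, if $aSb = 0$, then $a(g)\bar{R}\,b(g) = 0$
for all $g$; so the irreducible variety $G$ is covered by the zero sets
of $a$ and $b$. By Lemma~\ref{L:shortest}, there are nonzero elements
$r \in R$ and $s \in \bar{J} \otimes \kk[G]$ with
$s\,x\,\mu(r) = \mu(r)\,x\,s$ for all $x \in S$. This time, we apply
Lemma~\ref{L:martindale} in $S$ and obtain
\[
\mu(r) = zs \qquad \text{for some } z \in \cC(S) \ .
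\]
Let $S'$ be the subring of the Amitsur-Martindale ring of quotients of
$S$ that is generated by $S$ and $z$. Like $S$, it is a central
extension of $\bar{R}$, and it is generated by $\mu(R)$ and finitely
many central elements.

By Proposition~\ref{P:lying}, there is a nonzero ideal $D'$ of $R$ such
that every nonzero $G$-prime $I \nsupseteq D'$ has the form
$\mu^{-1}(Q)$ with $Q \in \Spec S'$. Exactly as in \S\ref{SS:hard}, the
prime $Q \cap \bar{R}$ contains $\bar{I} \neq 0$, and so \eqref{E:QJ}
holds. Therefore $\mu(r) = zs \in Q$, that is, $r \in I$. This shows
that $E \supseteq D' \cap RrR \neq 0$. \qed

\subsection{Example: the multiplicative group}
The converse of Theorem~\ref{T:all} fails, so rationality cannot be
dropped from the implication (b)~$\Rightarrow$~(a). Let $G = \kk^*$ act
on $R = \kk[t^{\pm 1}]$ by $g.t = gt$. Then $\GSpec R$ consists of the
single point $0$. On the other hand, the prime $P = 0$ is the
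intersection of the maximal ideals of $R$, and hence it is not locally
closed in $\Spec R$.


\end{document}
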